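\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\ee{\mathrm{e}}

\begin{document}
\baselineskip=17pt

\centerline{\large\bf A short proof of the Hu--Shi theorem}
\smallskip
\centerline{\large\bf on the Derrida--Retaux free energy}

\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.} Hu and Shi proved that the free
energy of the Derrida--Retaux model with a random number of terms, of mean
$m$, is $\exp(-p^{-1/(\alpha+2)+o(1)})$ when the initial tail is of order
$p\,x^\alpha m^{-x}$ with $\alpha>-2$. We give an elementary proof, in which
the lower bound comes from a one-step comparison with explicit
distributions. The proof also removes the $o(1)$: the logarithm of the free
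energy is of exact order $-p^{-1/(\alpha+2)}$.

\bigskip

\noindent{\slshape\bfseries Keywords.} Derrida--Retaux model, free energy,
stochastic domination.

\bigskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.}
60J80, 82B44.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

\subsection{The model}

Let $\nu$ be a positive integer-valued random variable with mean
$m\in(1,\infty)$. Starting from a non-negative random variable $X_0$, define
a sequence of distributions by
\begin{equation}
    X_{n+1} \;\overset{\mathrm{law}}{=}\;
    (X_{n,1}+\cdots+X_{n,\nu}-1)^+, \qquad n\ge 0,
    \label{recursion}
\end{equation}
where the $X_{n,i}$ have the law of $X_n$, and $\nu,X_{n,1},X_{n,2},\ldots$
are independent. For $\nu=2$, this is the recursion of Collet et
al.~\cite{CEGM} and of Derrida and Retaux~\cite{DR}. Random $\nu$ was
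considered by Hu and Shi~\cite{HS}. The law of $X_0$ is taken to be
$(1-p)\,\delta_0+p\,P_{Y_0}$, where $p\in[0,1]$ and $P_{Y_0}$ is the law of a
fixed integrable random variable $Y_0>0$, not necessarily integer-valued.

By \eqref{recursion}, $m\,\e(X_n)-1\le\e(X_{n+1})\le m\,\e(X_n)$. Thus
$m^{-n}\,\e(X_n)$ is non-increasing and $m^{-n}[\e(X_n)-\frac1{m-1}]$ is
non-decreasing. Their common limit is the free energy $F_\infty(p)$, and
\begin{equation}
    \frac{\e(X_n)-\frac1{m-1}}{m^n}\le F_\infty(p)\le\frac{\e(X_n)}{m^n},
    \qquad n\ge 0.
    \label{F}
\end{equation}
The question is how $F_\infty(p)$ behaves as $p$ decreases to
$p_c:=\inf\{p:\,F_\infty(p)>0\}$.

\subsection{The main result}

Suppose that, for some constants $0<c\le C<\infty$ and all large $x$,
\begin{equation}
    c\,x^\alpha m^{-x}\le\p(Y_0\ge x)\le C\,x^\alpha m^{-x}.
    \label{hyp}
\end{equation}
We prove the main theorem of \cite{HS}, under the same assumptions, in the
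following sharper form.

\begin{theorem}
\label{t:main}
 Let $\alpha>-2$ and $\chi:=\frac1{\alpha+2}$. Assume \eqref{hyp}, $m>1$,
 and $\e(t^\nu)<\infty$ for some $t>1$. There are constants
 $0<K_1\le K_2<\infty$ such that for all small enough $p>0$,
 \begin{equation}
     \exp\Big(-\frac{K_2}{p^\chi}\Big)
     \le F_\infty(p)\le
     \exp\Big(-\frac{K_1}{p^\chi}\Big).
     \label{main}
 \end{equation}
 In particular, $p_c=0$ and $F_\infty(p)=\exp(-1/p^{\chi+o(1)})$ as
 $p\downarrow0$.
\end{theorem}

The last sentence is the statement of \cite{HS}. The upper bound in
\eqref{main} is also in \cite{HS}, whereas the lower bound is obtained there
with $\chi+\varepsilon$ in place of $\chi$, for any $\varepsilon>0$. To our
knowledge, the lower bound in \eqref{main} is new in this generality.

\subsection{About earlier work}

{\bf (a)} The difficult half of the theorem is the lower bound, and the only
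earlier proof we know is that of \cite{HS}. It represents the system on a
Galton--Watson tree, and shows by a spinal decomposition and a second moment
computation that pairs of large initial values reinforce the tail of $X_n$.
This estimate is iterated over several scales, and a second spinal argument
concludes. We keep the idea that pairs reinforce the tail, but apply it to a
single step of \eqref{recursion}. No tree, change of measure or second
moment method is then needed. For the upper bound, we follow the generating
function argument of \cite{HS}, with lighter bookkeeping.

{\bf (b)} For deterministic $\nu$ and integer-valued $Y_0$, the value of
$p_c$ was found in \cite{CEGM}. In that setting, Chen et al.~\cite{CDDHLS}
obtained the exponent of the free energy for lighter tails than ours, by
coupling with a critical system and counting open paths; see \cite{DS} for a
survey. For random $\nu$, Lotnikov and Kotova~\cite{LK} gave a sufficient
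condition for $F_\infty>0$, without a rate. Our Lemma~\ref{l:tail} is a known
inequality, which appears for instance in the proof of their Lemma~2.

{\bf (c)} Explicit families of laws that are {\it exactly} preserved by the
dynamics were used by Hu, Mallein and Pain~\cite{HMP} in continuous time, and
by Alsmeyer, Hu and Mallein~\cite{AHM} for geometric $\nu$. These works
suggested our approach. Our family is only preserved up to stochastic
domination, like a subsolution of a differential equation, and this allows
$\nu$ and $Y_0$ to be general.

\bigskip

Section~\ref{s:outline} explains the idea of the proof. The upper and lower
bounds are proved in Sections~\ref{s:ub} and~\ref{s:lb}, without appeal to
any of the results just quoted. Section~\ref{s:final} contains two comments.

Throughout, $h(s):=\e(s^\nu)$, so $h'(1)=m$. Constants are positive and
finite, and do not depend on $p$. We write $X\succeq Z$ if
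$\p(X\ge x)\ge\p(Z\ge x)$ for all $x$. The right-hand side of
\eqref{recursion} is non-decreasing in each term, so the recursion preserves
this order. Assumption \eqref{hyp} is used in the following form: there are
constants $c_1$ and $c_2$ such that for {\it all} integers $k\ge1$,
\begin{equation}
    \p(Y_0\ge k)\ge c_1\,k^\alpha m^{-k},
    \qquad
    \p(\lceil Y_0\rceil\ge k)\le c_2\,k^\alpha m^{-k}.
    \label{hyp2}
\end{equation}

\section{Proof of Theorem \ref{t:main}: an outline}
\label{s:outline}

This section is heuristic, and is not used in the proofs. By \eqref{F}, we
have to locate the time at which $\e(X_n)$ becomes large. Suppose that $X_n$
is integer-valued and rarely non-zero, and put $u_n(k):=m^k\,\p(X_n=k)$ for
$k\ge1$. Keeping only the cases where one or two terms in \eqref{recursion}
are non-zero gives
$$
u_{n+1}(k)\approx u_n(k+1)+\frac{h''(1)}{2m}\sum_{j=1}^k u_n(j)\,u_n(k+1-j),
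$$
a discrete form of the coalescence equation of \cite{DR} (see also
\cite{CDDS}).

Try $u_n(k)=a\,k^\beta$ for $1\le k\le L$, with $\beta\ge1$. The shift
produces a relative gain of order $1/k$, which is useful for small $k$. The
convolution produces a relative gain of order $a\,k^{\beta+1}$, which is
useful for large $k$. For every $k$, one of the two is at least
$a^{1/(\beta+2)}$. So the whole profile grows, at the price of shortening the
window $[1,L]$ by one unit per step, and $a$ reaches a constant level after
about $a^{-1/(\beta+2)}$ steps.

If $\beta\ge\alpha$, the initial law allows us to start with
$a\approx p\,L^{\alpha-\beta}$. The window lasts long enough if
$a^{-1/(\beta+2)}$ is a small fraction of $L$, that is, if $p\,L^{\alpha+2}$
is a large constant. This gives the time scale $p^{-\chi}$.

\section{Proof of Theorem \ref{t:main}: upper bound}
\label{s:ub}

Replacing $Y_0$ by $\lceil Y_0\rceil$ can only increase the free energy, so
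in this section $X_n$ is integer-valued. Since $h(t)<\infty$ for some $t>1$,
we can fix $\delta\in(0,1)$ such that $\delta\,h''(1+\delta)\le m$. For
$s\in(1,m)$, let
$$
D_n:=\e(X_n\,s^{X_n}),\qquad g_n:=\e(s^{X_n})-1,
$$
and note that $0\le g_n\le D_n$. We claim that
\begin{equation}
    D_n\le\delta\quad\Longrightarrow\quad D_{n+1}\le\frac ms\,D_n.
    \label{D}
\end{equation}
Indeed, let $S:=X_{n,1}+\cdots+X_{n,\nu}$. Then $\e(s^S)=h(1+g_n)$ and
$\e(S\,s^S)=h'(1+g_n)\,D_n$. So if $D_n\le\delta$,
\begin{align*}
    s\,D_{n+1}
    &=\e[(S-1)\,s^S]+\p(S=0)\\
    &\le h'(1+g_n)\,D_n-[h(1+g_n)-1]\\
    &\le [m+h''(1+\delta)\,g_n]\,D_n-m\,g_n
    \;\le\; m\,D_n .
\end{align*}

Take $s:=m\,\ee^{-1/N}$, where $N>1/\log m$ is an integer. By \eqref{hyp2},
and because $\alpha+1>-1$,
$$
D_0\le c_2\,p\sum_{k\ge1}k^{\alpha+1}\,\ee^{-k/N}\le c_3\,p\,N^{\alpha+2},
$$
with $c_3$ independent of $N$. For small $p$, we may choose
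$N:=\lfloor(\frac{\delta}{\ee\,c_3\,p})^\chi\rfloor$, so that
$D_0\le\delta/\ee$. By \eqref{D} and induction,
$D_n\le\ee^{n/N}D_0\le\delta$ for $0\le n\le N$. Hence
$\e(X_N)\le D_N\le1$, and \eqref{F} gives $F_\infty(p)\le m^{-N}$. This is
the upper bound in \eqref{main}.\qed

\section{Proof of Theorem \ref{t:main}: lower bound}
\label{s:lb}

Here we only use $m>1$, $\e(\nu^2)<\infty$ and the first inequality in
\eqref{hyp2}. Fix any $\beta\ge\max\{\alpha,1\}$, and set
$$
\gamma:=\frac1{\beta+2},\qquad B:=\sum_{k\ge1}k^\beta m^{-k}.
$$
For $0<a\le1/B$ and an integer $L\ge1$, let $Z(a,L)$ be a random variable
with values in $\{0,1,\ldots,L\}$ such that
$$
\p\big(Z(a,L)=k\big)=a\,k^\beta m^{-k},\qquad 1\le k\le L.
$$

\subsection{First step: A one-step comparison}

\begin{lemma}
\label{l:step}
 There are constants $\kappa\in(0,1)$ and
 $0<a_*\le\min\{1,\frac1{2B}\}$ such that for all $0<a\le a_*$, $L\ge2$ and
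 $n\ge0$,
 $$
 X_n\succeq Z(a,L)
 \quad\Longrightarrow\quad
 X_{n+1}\succeq Z\big(a(1+\kappa a^\gamma),\,L-1\big).
 $$
\end{lemma}

\noindent{\it Proof.} Let $a\le\min\{1,\frac1{2B}\}$ and $Z:=Z(a,L)$. Let $S$
be the sum of $\nu$ independent copies of $Z$, independent of $\nu$. If
$X_n\succeq Z$, then $X_{n+1}\succeq(S-1)^+$. It therefore suffices to show
that
\begin{equation}
    R_k:=\frac{\p(S=k+1)}{a\,k^\beta m^{-k}}\ge1+\kappa a^\gamma,
    \qquad 1\le k\le L-1.
    \label{goal}
\end{equation}

Let $q:=\p(Z=0)\ge1-Ba\ge\frac12$. Considering the events that exactly one,
or exactly two, of the terms of $S$ are non-zero, we get
$$
\p(S=k+1)\ge h'(q)\,\p(Z=k+1)
+\frac{h''(q)}2\sum_{j=1}^k\p(Z=j)\,\p(Z=k+1-j).
$$
For $1\le k\le L-1$, this reads
$$
R_k\ge\frac{h'(q)}m\Big(1+\frac1k\Big)^{\beta}
+\frac{h''(q)}{2m}\,\frac{a}{k^\beta}\sum_{j=1}^k[\,j(k+1-j)]^\beta .
$$
We have $h'(q)\ge m-h''(1)\,Ba$, and $h''(q)\ge h''(\frac12)>0$ since
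$\p(\nu\ge2)>0$. The average of $j(k+1-j)$ over $1\le j\le k$ is
$\frac{(k+1)(k+2)}6$, so by Jensen's inequality the last sum is at least
$6^{-\beta}k^{2\beta+1}$. Hence, with $c_4:=h''(1)B/m$ and
$c_5:=6^{-\beta}h''(\frac12)/(2m)$,
\begin{equation}
    R_k\ge(1-c_4a)\Big(1+\frac1k\Big)+c_5\,a\,k^{\beta+1}
    \ge1+\frac1k+c_5\,a\,k^{\beta+1}-2c_4a .
    \label{R}
\end{equation}
If $k\le a^{-\gamma}$, then $\frac1k\ge a^\gamma$. Otherwise,
$a\,k^{\beta+1}\ge a^{1-(\beta+1)\gamma}=a^\gamma$. Setting
$\kappa:=\frac12\min\{1,c_5\}$, we obtain in both cases
$R_k\ge1+2\kappa a^\gamma-2c_4a$. As $\gamma<1$, we can choose $a_*$ so small
that $2c_4a\le\kappa a^\gamma$ for $a\le a_*$. This proves \eqref{goal}.\qed

\subsection{Second step: From the tail to the free energy}

\begin{lemma}
\label{l:tail}
 For all integers $n\ge0$ and $k\ge1$,
 $$
 \e(X_{n+k-1})\ge m^{k-1}\,\p(X_n\ge k).
 $$
\end{lemma}

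\noindent{\it Proof.} For non-negative numbers $x_i$ and $y$, we have
$(\sum_ix_i-y)^+\ge\sum_i(x_i-y)^+$. So by \eqref{recursion},
$\e[(X_{n+1}-j)^+]\ge m\,\e[(X_n-j-1)^+]$ for all $n,j\ge0$. Iterating,
$\e(X_{n+k-1})\ge m^{k-1}\,\e[(X_n-k+1)^+]\ge m^{k-1}\,\p(X_n\ge k)$.\qed

\bigskip

\noindent{\it Proof of the lower bound in Theorem \ref{t:main}.} Let
$$
N:=\lceil Kp^{-\chi}\rceil,\qquad
a_0:=\frac{c_1\,p}{mB}\,(2N)^{\alpha-\beta},
$$
where $K$ is a constant to be chosen below. We take $p$ small enough that
$a_0\le a_*$. Since $k+i\le k(1+i)$, we have, for $1\le k\le2N$,
\begin{align*}
    \p\big(Z(a_0,2N)\ge k\big)
    &\le a_0\,k^\beta m^{-k}\sum_{i\ge0}(1+i)^\beta m^{-i}\\
    &=c_1\,p\,\Big(\frac k{2N}\Big)^{\beta-\alpha}k^\alpha m^{-k}
    \;\le\;\p(X_0\ge k),
\end{align*}
by \eqref{hyp2}. Thus $X_0\succeq Z(a_0,2N)$.

Define $a_{n+1}:=a_n(1+\kappa a_n^\gamma)$, and let $r$ be the first index
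such that $a_r>a_*$. It is finite because
$a_{n+1}/a_n\ge1+\kappa a_0^\gamma$. As $(1+x)^{-\gamma}\le1-\frac\gamma4x$
for $x\in[0,1]$, we have
$$
a_{n+1}^{-\gamma}\le a_n^{-\gamma}-\frac{\gamma\kappa}4,\qquad 0\le n<r.
$$
Summing over $n$ gives $r\le\frac4{\gamma\kappa}\,a_0^{-\gamma}$, that is,
$\frac rN\le\frac4{\gamma\kappa}\,(a_0N^{\beta+2})^{-\gamma}$. Now
$$
a_0N^{\beta+2}=\frac{c_1\,2^{\alpha-\beta}}{mB}\;p\,N^{\alpha+2}
\ge\frac{c_1\,2^{\alpha-\beta}}{mB}\,K^{\alpha+2}.
$$
Since $\alpha>-2$, we can fix $K$, independently of $p$, so large that
$r\le N$.

Applying Lemma~\ref{l:step} $r$ times, we get $X_r\succeq Z(a_r,2N-r)$. As
$2N-r\ge N$, it follows that $\p(X_r\ge N)\ge a_*N^\beta m^{-N}$. By
Lemma~\ref{l:tail},
$$
\e(X_{r+N-1})\ge\frac{a_*}m\,N^\beta\ge1+\frac1{m-1},
$$
the last inequality holding for all small $p$. By \eqref{F}, we conclude that
$F_\infty(p)\ge m^{-(r+N-1)}\ge m^{-2N}$. This is the lower bound in
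\eqref{main}.\qed

\section{Comments and questions}
\label{s:final}

{\bf (a) Moments of $\nu$.} The lower bound of \cite{HS} requires
$\e(\nu^3)<\infty$. Ours remains valid if $\e(\nu^{1+\varepsilon})<\infty$
for some $\varepsilon\in(0,1]$. Indeed, the second moment was only used to
bound $m-h'(q)$, and
$$
m-h'(q)=\e[\nu(1-q^{\nu-1})]\le\e[\nu\min\{1,\nu Ba\}]
\le\e(\nu^{1+\varepsilon})\,(Ba)^\varepsilon .
$$
The error term $2c_4a$ in \eqref{R} becomes a constant multiple of
$a^\varepsilon$, and it is enough to take $\beta$ so large that
$\gamma<\varepsilon$.

\bigskip

{\bf (b) The constant in the exponential.} Under \eqref{hyp}, the tail of
$Y_0$ is only known up to constant factors, and our argument does not match
$K_1$ with $K_2$. We leave the following question unanswered.

\begin{problem}
 In the setting of Theorem \ref{t:main}, suppose that $Y_0$ is
 integer-valued and that $k^{-\alpha}m^k\,\p(Y_0\ge k)$ converges as
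 $k\to\infty$. Does $p^\chi\log F_\infty(p)$ converge as $p\downarrow0$?
\end{problem}

\end{document}
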